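# Dense Hebbian neural networks: an exact picture of unsupervised learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study associative networks of $N$ neurons with $P$-body Hebbian couplings, $P\ge4$ even, built from $M$ unlabelled examples of quality $r$ for each of $K=O(N^{P-1})$ hidden archetypes. We compute the limiting free energy, and its profile as a function of the overlap with an archetype, for every temperature, load, $M$ and $r$. No replica ansatz is made. For large datasets the solution reduces to a scalar problem with three phases, in which the network condenses on an archetype, on an example, or on neither. We deduce the exact storage capacity in the sense of energy barriers, and learning thresholds that are sharp, constants included, as $r\to0$. We also exhibit parameters for which the known replica-symmetric expression is not the free energy.

## 1 Introduction

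Hopfield's model [1] and its analysis by Amit, Gutfreund and Sompolinsky [2] made associative memory a subject of statistical mechanics. With $P$-body interactions the number of storable patterns grows as $N^{P-1}$ [3–6]. If the couplings are built from noisy examples instead of the patterns themselves, the network can retrieve archetypes that it has never seen [7, 8].

Agliari et al. [9] studied the unsupervised version of this protocol for dense networks. They obtained a replica-symmetric (RS) free energy and the estimate $M_\otimes=\gamma/(Pr^{2P})$ for the number of examples needed at load $\gamma$. Their derivation makes four assumptions:

- the couplings due to non-retrieved archetypes can be replaced by independent Gaussians;
- only one class of examples condenses;
- all its examples have the same overlap with the network;
- the replica overlap does not fluctuate.

The one-step broken theory of [10] relaxes only the last assumption. Recent treatments of related models [11, 12] use signal-to-noise analysis.

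On the rigorous side, the pairwise Hopfield model was recently solved by Ali, Boursier, Chen, Ho, Issa and Mourrat [13]; see also [14, 15]. For even $P\ge4$ and plain storage, Bovier and Niederhauser [16] proved self-averaging and a spin-glass transition, and identified the limit $P\to\infty$. To our knowledge, the low-temperature free energy at fixed $P\geq4$ and $K\asymp N^{P-1}$ was not known, even for plain storage.

Here we remove all four assumptions.

First, we prove a Parisi formula for the free energy and for its profile in the Mattis magnetization (Proposition 1).

Second, we reduce this formula to a scalar problem, with an explicit error that vanishes as $M\to\infty$ (Proposition 2). This reveals a memorization phase that the ansatz of [9, 10] cannot describe.

Finally, we identify two constants $\gamma_*\le\gamma_c$, depending only on $P$, such that as $r\to0$ the threshold for an extensive energy barrier around the archetypes and the threshold for learning at equilibrium are, respectively,
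$$
M\sim\frac{\gamma}{\gamma_c-\gamma}\,r^{-2P},\qquad M\sim\max\Big\{r^{-P},\ \frac{\gamma}{\gamma_*-\gamma}\,r^{-2P}\Big\}
$$
(Proposition 3 and Corollary 2).

Several tools are borrowed. Keeping finitely many patterns while making the others Gaussian is the strategy of [13] for $P=2$. That paper also uses the concavity of the Parisi functional in the squared field; see also [17]. The replacement step is Lindeberg's method [18]. Gaussian spin glasses with a ferromagnetic term were solved by Chen [19]. What we add is the control of $N^{P-1}$ correlated classes, whose crosstalk becomes a pure $P$-spin glass, and the analysis of the resulting landscape.

Sec. 2 collects the known results that we use and Sec. 3 defines the model. Sec. 4 states our findings and Sec. 5 discusses them. The proofs are in the Appendices.

## 2 Prelude: the Gaussian $P$-spin model

Throughout, $P\ge4$ is even, $\sigma\in\{-1,1\}^N$, and $\sigma_I=\prod_{i\in I}\sigma_i$. For $\Delta\ge0$ and i.i.d. standard Gaussians $g_I$, set
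$$
G(\sigma)=\sqrt{\Delta P!\,N^{1-P}}\sum_{|I|=P}g_I\sigma_I .
$$
Its covariance is $N\Delta q^P+O(1)$, where $q=\sigma\cdot\sigma'/N$, and $\mathbb E\max G\le N\sqrt{2\Delta\ln2}$.

Let $D(q)=\Delta P(P-1)q^{P-2}$. For a probability measure $\zeta$ on $[0,1]$, write $\zeta(q)=\zeta([0,q])$ and let $\Phi=\Phi_\zeta(q,\theta)$ solve
$$
\partial_q\Phi+\tfrac12D(q)\big(\Phi''+\zeta(q)\,\Phi'^2\big)=0,\qquad \Phi(1,\theta)=\ln2\cosh\theta .
$$
Primes on $\Phi$ denote $\theta$-derivatives. For a bounded random variable $h$, define
$$
\mathcal P(h)=\min_\zeta\Big\{\mathbb E\,\Phi_\zeta(0,h)-\frac12\int_0^1qD(q)\zeta(q)\,dq\Big\},
$$
and write $p(\theta)=\mathcal P(\theta)$ for a constant field $\theta$. We use three published facts.

**(F1)** [20, Theorem 14.5.1] For i.i.d. copies $h_i$ of $h$,
$$\frac1N\mathbb E\ln\sum_\sigma e^{G(\sigma)+\sum_ih_i\sigma_i}\to\mathcal P(h).$$

**(F2)** [21] $\Phi_\zeta$ depends continuously on $\zeta$. It is even and smooth in $\theta$, with bounded $\theta$-derivatives. Moreover $|\Phi'|\le1$ and $0\le\Phi''\le1$.

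**(F3)** [21, 22] Let $\Delta,\theta>0$, let $\zeta$ be the minimizer for $p(\theta)$, and let
$$dY_q=D\zeta\,\Phi'(q,Y_q)\,dq+\sqrt D\,dB_q,\qquad Y_0=\theta,$$
with $B$ a Brownian motion. Then $\Phi'(q,Y_q)$ is a martingale. Its second moment $\Gamma(q)$ equals $q$ on the support of $\zeta$, and $\frac{d}{dq}\mathbb E\Phi''(q,Y_q)=-\zeta(q)\frac{d\Gamma}{dq}$. Furthermore, $\partial p/\partial\sqrt\Delta=\sqrt\Delta\,(1-\int q^Pd\zeta)$.

Finally, define
$$
s(y)=\inf_{\theta\in\mathbb R}\{p(\theta)-\theta y\},\qquad e(y)=\lim_{\Delta\to\infty}s(y)/\sqrt\Delta .
$$
By (F1), $p$ is convex and $|\theta|\le p(\theta)\le p(0)+|\theta|$. Hence $s$ is even and concave, is continuous and non-negative on $[-1,1]$, and equals $-\infty$ elsewhere.

The functions $s(y)$ and $e(y)$ are the pressure and the normalized ground-state value of $G$ at magnetization $y$. The limit defining $e$ is uniform on $[-1,1]$, as shown after Lemma 2.

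## 3 The unsupervised dense network

**Definition 1.** The archetypes $\xi^1,\dots,\xi^K\in\{-1,1\}^N$ have i.i.d. Rademacher entries. Given them, the entries $\eta_i^{\mu a}$, $a\le M$, are independent and equal $\pm\xi_i^\mu$ with probability $(1\pm r)/2$, where $r\in(0,1]$. Put
$$\rho=\frac{1-r^2}{Mr^2},\qquad \rho_P=\frac{1-r^{2P}}{Mr^{2P}},\qquad \mathcal R=r^2(1+\rho).$$
The Hamiltonian is
$$
\mathcal H(\sigma)=-\frac1{\mathcal R^{P/2}MN^{P-1}}\sum_{\mu=1}^K\sum_{a=1}^M\sum_{|I|=P}\eta_I^{\mu a}\sigma_I .
$$
We write $\mathcal Z(\cdot)$ for the sum of $e^{-\beta\mathcal H}$ over the configurations satisfying a condition, and $\mathcal Z$ for the full sum.

Each set $I$ is counted once, as in [10] and in the formulas of [9]. An archetype together with its examples is called a *class*.

**Definition 2.** In the thermodynamic limit $M,r,\beta$ are fixed, $K\to\infty$, and $P!\,K/(2N^{P-1})\to\gamma\in[0,\infty)$. We set
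$$
v=\frac{\beta}{P!\,(1+\rho)^{P/2}},\quad u=\frac v{Mr^P},\quad\lambda=\max\{u,v\},\quad\hat\gamma=\gamma(1+\rho_P),\quad\Delta=2\hat\gamma v^2 .
$$

Thus $v$ is the weight of an archetype, $u$ is the weight of a single example, and $\hat\gamma$ is an effective load. The low-load regime is $\gamma=0$. From now on $\mathcal P$, $p$ and $s$ refer to this $\Delta$.

**Definition 3.** The order parameters are
$$
m_\mu=\xi^\mu\cdot\sigma/N,\qquad x_{\mu a}=\eta^{\mu a}\cdot\sigma/N,\qquad z_{\mu a}=x_{\mu a}-rm_\mu,
$$
together with $m_*=\max_\mu|m_\mu|$ and $z_*=\max_{\mu,a}|z_{\mu a}|$.

An inequality on $(m_*,z_*)$ holds *at equilibrium* if, for every $\delta>0$, almost surely the Gibbs probability of violating it by more than $\delta$ decays exponentially in $N$.

The variable $z_{\mu a}$ is the part of the overlap with an example that its archetype does not explain.

## 4 Analytical findings

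### 4.1 The statistical pressure at any load

Let $W=(\xi^\mu,\ \eta^{\mu a}-r\xi^\mu)_{\mu\le k,\,a\le M}$ collect the entries of $k$ classes at one site. This vector is centred, and its covariance is diagonal with entries $1$ and $1-r^2$.

For $w=(m_\mu,z_{\mu a})\in\mathbb R^{k(M+1)}$, let $w_\mu$ be the block of class $\mu$ and $|w|$ the Euclidean norm. Define $x_{\mu a}$, $m_*$ and $z_*$ from $w$ as above, and set
$$
\Lambda_k(t)=\mathcal P(t\cdot W),\qquad S_k(w)=\inf_t\{\Lambda_k(t)-t\cdot w\},
$$
$$
U(w)=u\sum_{\mu,a}x_{\mu a}^P,\qquad\Psi_k=U+S_k .
$$

**Proposition 1.** *Let $k\ge k_0:=2+\lceil(2^{P/2+1}\lambda)^{2/(P-2)}\rceil$.*

*(i) The profile $\mathcal A(m)=\max\{\Psi_k(w):m_1=m\}$ does not depend on $k$. For every interval $J\subset[-1,1]$ of positive length, almost surely*
$$
\max_{\mu\le K}\Big|\frac1N\ln\mathcal Z(m_\mu\in J)-\sup_{m\in J}\mathcal A(m)\Big|\to0 .
$$

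*(ii) The pressure $N^{-1}\ln\mathcal Z$ converges almost surely and in mean to*
$$
\mathcal A=\max_w\Psi_k(w)=\max_{x\in\mathbb R^{kM}}\Big\{\mathcal P\Big(uP\sum_{\mu,a}x_{\mu a}^{P-1}\eta^{\mu a}\Big)-(P-1)\,u\sum_{\mu,a}x_{\mu a}^P\Big\}.\tag{1}
$$

*(iii) If $B\subset\mathbb R^2$ is closed and $(m_*,z_*)\notin B$ for every maximizer of $\Psi_{k_0}$, then almost surely the Gibbs probability of $\{(m_*,z_*)\in B\}$ decays exponentially.*

The proof is in Appendix A.

**Remark 1.** Take $k=1$ in (1), set all $x_{1a}$ equal to $r(1+\rho)\bar n$, and restrict $\zeta$ to Dirac masses. The result is the RS expression of [9, Proposition 1]. Measures with two atoms give the one-step expression of [10], with $1+\rho_P$ in place of the factor $(1+\sqrt{\rho_P})^2$ that appears in its arXiv version.

### 4.2 Large datasets

Let $\varepsilon=2^PM^{-1/P}$ if $r<1$, and $\varepsilon=0$ if $r=1$. Define
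$$
F(\lambda)=\max_{0\le y\le1}\{\lambda y^P+s(y)\},\qquad\lambda_c=\inf_{0<y\le1}\frac{s(0)-s(y)}{y^P}.
$$

**Proposition 2.** *For all values of the parameters,*
$$
F(\lambda)\le\mathcal A\le F\big((1+\varepsilon)\lambda\big).\tag{2}
$$
*If $\varepsilon\le1/2$, the following hold at equilibrium.*

*(a) No condensation. If $(1+\varepsilon)\lambda<\lambda_c$, then $m_*=z_*=0$.*

*(b) Generalization. If $u<(1-\varepsilon)v$ and $v>\lambda_c$, then $m_*\ge1/4$ and $z_*\le\sqrt\varepsilon$.*

*(c) Memorization. If $v<(1-\varepsilon)u$, then $m_*\le\sqrt\varepsilon$. If also $u>\lambda_c$, then $z_*\ge1/4$.*

For $r=1$, (2) solves the dense Hopfield model of [3, 16]: its pressure is $F(\beta/P!)$.

For $r<1$ and $M\to\infty$, the three cases fill the phase diagram up to its boundaries. The boundary between (b) and (c) is $Mr^P=1$, whatever the temperature and the load. The order parameter jumps across each boundary.

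**Corollary 1.** *(i) Suppose that $\varepsilon\le1/2$, $u<(1-\varepsilon)v$, $2^{P/2+1}v\,\varepsilon^{P/2-1}\le1$ and $P(P-1)u\le1$. These conditions hold for all large $M$ at fixed $\beta$ and $r$. Then*
$$
\mathcal A=\max_{x\in\mathbb R}\Big\{\mathcal P\Big(uPx^{P-1}\sum_a\eta^{1a}\Big)-(P-1)uMx^P\Big\}.\tag{3}
$$
*(ii) If $\gamma=0$ and $u(1-M\mathcal R^{P/2})>\ln2$, then $\mathcal A$ is strictly larger than the right-hand side of (3).*

At $\gamma=0$, the functional in (3) is that of [9, Proposition 2]. For $P=4$ and $r=0.2$, case (ii) occurs at low temperature for every $2\le M\le575$. There the symmetric solution can describe at most a metastable state. Both results are proved in Appendix B.

### 4.3 Critical load and dataset size

Following Newman [5], we measure retrieval by extensive energy barriers.

**Definition 4.** The barrier is
$$
\mathcal B=\lim_{\beta\to\infty}\frac1v\ \sup_{0\le m\le m'\le1}\big[\mathcal A(m')-\mathcal A(m)\big].
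$$
The critical loads are
$$
\gamma_c=\frac12\sup_{0\le y<y'\le1}\Big(\frac{y'^P-y^P}{e(y)-e(y')}\Big)^2,\qquad\gamma_*=\frac12\sup_{0<y\le1}\Big(\frac{y^P}{e(0)-e(y)}\Big)^2 .
$$

If $\mathcal B>0$, there are $m<m'$ such that any path of single flips from the best state at overlap $m'$ down to overlap $m$ must climb an energy of order $N$. By Proposition 1(i), this holds for all $K$ archetypes at once.

**Proposition 3.** *(i) Let $Mr^P\ge1$. If $\hat\gamma\ge\gamma_c$, then $\mathcal B\le\varepsilon$. If $\hat\gamma\le\gamma_c-\delta$ with $\delta>0$, then $\mathcal B\ge b_\delta-\varepsilon$, where $b_\delta>0$ depends only on $P$ and $\delta$. In particular, for plain storage ($r=1$), $\mathcal B>0$ if and only if $\gamma<\gamma_c$.*

*(ii) One has $\frac1{4\ln2}\le\gamma_*\le4\ln2$ and $\gamma_*\le\gamma_c<P$. As $P\to\infty$, $\gamma_c\sim P/(4\ln P)$.*

**Corollary 2.** *(i) Fix $0<\gamma<\gamma_c$ and let $r\to0$ with $Mr^{2P}\to\kappa\in(0,\infty)$. Then $\liminf\mathcal B>0$ if $\kappa>\gamma/(\gamma_c-\gamma)$, and $\mathcal B\to0$ if $\kappa<\gamma/(\gamma_c-\gamma)$.*

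*(ii) Let $M_*=\max\{r^{-P},\frac\gamma{\gamma_*-\gamma}r^{-2P}\}$. For each $\delta\in(0,1)$ there is $r_0>0$ with the following property. Let $r\le r_0$ and $0\le\gamma\le\gamma_*-\delta$. Then at equilibrium, for all sufficiently large $\beta$,*
$$
M\ge(1+\delta)M_*\ \Rightarrow\ m_*\ge\tfrac14,\qquad\qquad r^{-2}\le M\le(1-\delta)M_*\ \Rightarrow\ m_*\le\delta .
$$

The proofs are in Appendix C.

**Remark 2.** Part (i) confirms the exponent $2P$ found in [9]. However, since $\gamma_c<P$, the value $\gamma/(Pr^{2P})$, obtained there from a one-step criterion, is too small to sustain a barrier as $r\to0$. The true prefactor diverges as $\gamma\to\gamma_c$.

At low load, the same criterion gives $M$ of order $r^{-2}$. Part (ii) shows that learning at equilibrium requires $M\sim r^{-P}$, because below this size single examples lie deeper than the archetype.

## 5 Conclusion and outlooks

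The main outcomes are the following.

1. At the level of the free energy, the unsupervised dense network is exactly a Gaussian $P$-spin glass coupled to a bounded number of classes.
2. The symmetry among examples assumed in [9, 10] holds for large $M$, but can fail for smaller $M$.
3. Learning at equilibrium must overcome two obstacles. Crosstalk requires a dataset of order $\gamma r^{-2P}$, and memorization requires one of order $r^{-P}$.

Some questions remain open. We have not shown that $k=1$ suffices in (1) for every $M$ and $r$. The learning thresholds are sharp only as $r\to0$, after $N\to\infty$. They concern equilibrium and extensive barriers, so they do not exclude dynamical trapping in shallow minima above $\gamma_c$.

## A Proof of Proposition 1

Constants $c,C>0$ may depend on the fixed parameters and may change from line to line. We always take $N$ large.

### A.1 The variational problem

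**Lemma 1.**

*(i) $\Lambda_k$ is convex and differentiable, and $\Lambda_k(t)-|t|^2/2$ is concave.*

*(ii) $S_k(w)\le s(|w|)$. In particular, $|w|\le1$ wherever $S_k$ is finite.*

*(iii) $S_k(y\,\mathbb E[\omega W])\ge s(y)$ for $\omega=\xi^1$ and for $\omega=\eta^{11}$.*

*(iv) $S_{k+1}(w,0)=S_k(w)$ and $S_{k+1}(w,w')\le S_k(w)-|w'|^2/2$.*

*Proof.* (i) By (F1), $\Lambda_k$ is a limit of convex functions. By (F2), it is a minimum of smooth functions with Hessian at most $\mathrm{Cov}(W)\le\mathrm{Id}$, which gives the concavity claim. A convex function touched from above by a smooth one is differentiable at the point of contact.

(ii) For atomic $\zeta$, the function $\psi=\Phi'''$ is bounded and solves
$$
\partial_q\psi+\tfrac12D\,\big(\psi''+2\zeta\Phi'\psi'+6\zeta\Phi''\psi\big)=0 .
$$
The coefficients are bounded, $\psi(q,0)=0$, and $\psi(1,\theta)\le0$ for $\theta\ge0$. The Feynman–Kac formula, stopped at $\theta=0$, gives $\psi\le0$ on $\theta\ge0$.

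Hence $\Phi'(0,\theta)/\theta$ is non-increasing for $\theta>0$, so $a\mapsto\Phi(0,\sqrt a)$ is concave and non-decreasing. By continuity this holds for every $\zeta$. Jensen's inequality then gives $\mathcal P(h)\le p(\theta)$ whenever $\mathbb Eh^2\le\theta^2$. Now take $t=\theta w/|w|$ in the definition of $S_k$ (or $t=0$ if $w=0$) and minimize over $\theta$.

(iii) Let $h=t\cdot W$ and $\theta=\mathbb E[h\omega]$. Then $\mathbb E[h\mid\omega]=\theta\omega$, so convexity and evenness of $\Phi$ give $\Lambda_k(t)\ge p(\theta)$. Also $t\cdot y\,\mathbb E[\omega W]=\theta y$.

(iv) The extra block of $W$ is centred and independent of the others. By (F2),
$$\Lambda_k(t)\le\Lambda_{k+1}(t,t')\le\Lambda_k(t)+|t'|^2/2.$$
Both claims follow, the second by choosing $t'=w'$. ∎

Thus $\Psi_k$ is upper semicontinuous with compact domain, and its maxima over closed sets are attained. By Minkowski's inequality, class $\mu$ contributes to $U$ at most
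$$
\Big(v^{1/P}|m_\mu|+u^{1/P}\big(\textstyle\sum_az_{\mu a}^2\big)^{1/2}\Big)^P\le2^{P/2}\lambda|w_\mu|^P .
$$
By Lemma 1(iv), deleting block $\mu$ does not decrease $\Psi$ if
$$
|w_\mu|^{P-2}\le(2^{P/2+1}\lambda)^{-1}.\tag{4}
$$
Since $|w|\le1$, at most $k_0-2$ blocks violate (4). We conclude:

**(R)** Any $w$ can be reduced to $k_0$ blocks, keeping any two prescribed ones, without decreasing $\Psi$.

In particular, $\mathcal A(m)$ does not depend on $k\ge k_0$.

### A.2 The Gaussian model

**Lemma 2.** *For each $N$, let $W_1,\dots,W_N$ be deterministic points of the support of $W$, with empirical law converging to the law of $W$. Put $w(\sigma)=N^{-1}\sum_iW_i\sigma_i$. Then*
$$
\frac1N\mathbb E\ln\sum_{w(\sigma)\in B}e^{G(\sigma)+NU(w(\sigma))}
$$
*has upper limit at most $\sup_B\Psi_k$ for closed $B$, and lower limit at least $\sup_B\Psi_k$ for open $B$.*

*Proof.* The quantity $N^{-1}\mathbb E\ln\sum_\sigma e^{G+Nt\cdot w}$ is invariant under permutations of the $W_i$, and changes by $O(1/N)$ when one $W_i$ is changed. By (F1) it converges to $\Lambda_k(t)$.

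Gaussian concentration and Borel–Cantelli give almost sure convergence without the expectation. This holds first for rational $t$, and then for all $t$ by equicontinuity.

Since $\Lambda_k$ is finite and differentiable, the Gärtner–Ellis theorem [23] applies. Almost surely, $w(\sigma)$ satisfies a large deviation principle under the weights $e^G$, with rate function $\Lambda_k(0)-S_k$. Varadhan's lemma gives both bounds almost surely. Gaussian concentration of the restricted sums transfers them to expectations. ∎

The same proof with $W\equiv1$ and $U=0$ identifies $s(y)$ as the pressure of $G$ on shrinking windows around magnetization $y$. A log-partition function exceeds the maximum of its exponent by at most $N\ln2$. Letting $\Delta\to\infty$ therefore shows that $e(y)$ exists, that it is the corresponding limit of $\mathbb E\max G/(N\sqrt\Delta)$, and that
$$
0\le s(y)-\sqrt\Delta\,e(y)\le\ln2 .\tag{5}
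$$

### A.3 The crosstalk

Write $-\beta\mathcal H=\sum_\mu X_\mu$, where
$$X_\mu(\sigma)=uP!\,N^{1-P}\sum_a\sum_{|I|=P}\eta^{\mu a}_I\sigma_I .$$
These processes are i.i.d. in $\mu$ and centred. Since $\mathbb E\,\eta_I^{\mu a}\eta_{I'}^{\mu b}=0$ for $I\ne I'$,
$$
\mathbb EX_\mu(\sigma)X_\mu(\sigma')=v^2(1+\rho_P)\,(P!\,N^{1-P})^2\sum_{|I|=P}\sigma_I\sigma'_I .\tag{6}
$$

For $\tau\in\{-1,1\}^N$, let $Q_j=j!\,N^{-j/2}\sum_{|I|=j}\tau_I$. Then $Q_0=1$ and
$$Q_{j+1}=Q_1Q_j-j\big(1-\tfrac{j-1}N\big)Q_{j-1}.$$
So $Q_P=Q(Q_1)$, where $Q$ is an even monic polynomial of degree $P$ with coefficients bounded uniformly in $N$. It follows that $X_\mu=uN^{1-P/2}\sum_aQ(\sqrt Nx_{\mu a})$. Hence, uniformly in $\sigma$,
$$
X_\mu\ge-1,\qquad X_\mu=Nu\sum_ax_{\mu a}^P+O(1).\tag{7}
$$
Hoeffding's inequality for $x_{\mu a}$ gives, for $y\ge1$,
$$
\|X_\mu(\sigma)\|_{L^6}\le CN^{1-P/2},\qquad\mathbb P(X_\mu(\sigma)>y)\le C\exp\big(-c\,y^{2/P}N^{1-2/P}\big).\tag{8}
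$$
Define $T_\mu=X_\mu\mathbf 1\{X_\mu\le1\}$. Then $|T_\mu|\le1$ and $T_\mu\le X_\mu$.

**Lemma 3.** *For every $\delta>0$ there is $k$ such that, with probability at least $1-e^{-N}$, every $\sigma$ admits a set $\mathcal C$ of at most $k$ classes with*
$$\sum_{\mu\notin\mathcal C}(X_\mu-T_\mu)(\sigma)\le\delta N.$$

*Proof.* Let $L=3/\delta$, and define $b$ by $cb^{2/P-1}=4L$, with $c$ as in (8). For $1\le y\le bN$,
$$
c\,y^{2/P}N^{1-2/P}\ge2Ly+\tfrac c2N^{1-2/P}.
$$
Fix $\sigma$ and put $V_\mu=X_\mu\mathbf 1\{1<X_\mu\le bN\}$. Integrating the tail bound gives
$$\mathbb Ee^{LV_\mu}\le1+Ce^{-cN^{1-2/P}/2}.$$
Since $K$ is polynomial in $N$, $\mathbb Ee^{L\sum_\mu V_\mu}\le2$. Therefore $\mathbb P(\sum_\mu V_\mu>\delta N)\le2e^{-3N}$.

Take $\mathcal C=\{\mu:X_\mu>bN\}$. By independence,
$$\mathbb P(|\mathcal C|\ge k)\le\big(CKe^{-cb^{2/P}N}\big)^k\le e^{-3N}\quad\text{for }k\ge4/(cb^{2/P}).$$
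A union bound over the $2^N$ configurations concludes the proof. ∎

**Lemma 4.** *Fix $k$ and let $T=\sum_{\mu>k}T_\mu$. For deterministic weights $\nu(\sigma)\ge0$, not all zero, put $L_\nu(Y)=\ln\sum_\sigma\nu(\sigma)e^{Y(\sigma)}$. Uniformly in $\nu$,*
$$
\mathbb EL_\nu(T)=\mathbb EL_\nu(G)+o(N),\qquad\mathbb P\big(|L_\nu(T)-\mathbb EL_\nu(T)|>\delta N\big)\le2e^{-c_\delta N}.
$$

*Proof.* Let $G_\mu$ be independent centred Gaussian processes with covariance (6). We replace $T_\mu$ by $G_\mu$ one class at a time.

At step $\mu$, let $\langle\cdot\rangle$ be the Gibbs average without class $\mu$. It is independent of $Y\in\{T_\mu,G_\mu\}$. The function $\varphi(\tau)=\ln\langle e^{\tau Y}\rangle$ satisfies
$$
\varphi'(0)=\langle Y\rangle,\qquad\varphi''(0)=\langle Y^2\rangle-\langle Y\rangle^2,\qquad|\varphi'''(\tau)|\le8\,\langle|Y|^3e^{\tau Y}\rangle\langle e^{-\tau Y}\rangle .
$$
The last bound uses Jensen's inequality in the form $1/\langle e^{\tau Y}\rangle\le\langle e^{-\tau Y}\rangle$.

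For both choices of $Y$, the quantity $\mathbb Ee^{4|Y(\sigma)|}$ is bounded and $\|Y(\sigma)\|_{L^6}\le CN^{1-P/2}$. Hölder's inequality gives $\mathbb E|\varphi'''(\tau)|\le CN^{3-3P/2}$ on $[0,1]$.

By (8), the means and covariances of $T_\mu$ and $G_\mu$ differ by less than any power of $N$. Taylor's formula therefore bounds the total cost of the replacement by $CKN^{3-3P/2}=O(1)$.

By (6), $\sum_{\mu>k}G_\mu$ has the law of $G$ with parameter
$$\Delta_N=(K-k)P!\,N^{1-P}v^2(1+\rho_P)\to\Delta.$$
Gaussian integration by parts gives $|\partial_\Delta\mathbb EL_\nu(G)|\le N$. This proves the first claim.

For the second claim, removing class $\mu$ changes $L_\nu(T)$ by $d_\mu=\ln\langle e^{T_\mu}\rangle$. We have $|d_\mu|\le\min\{1,2\langle|T_\mu|\rangle\}$. So the average of $d_\mu^2$ over class $\mu$ is at most $CN^{2-P}$, whatever the other classes are.

Reveal the classes one by one. The Doob martingale of $L_\nu(T)$ has increments bounded by $2$, and total conditional variance at most $CKN^{2-P}\le CN$. Freedman's inequality [24] gives the claim. ∎

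### A.4 Conclusion of the proof

For an ordered set $\mathcal C$ of $k$ classes, let $w_{\mathcal C}(\sigma)$ be its vector of order parameters, and put
$$
H_{\mathcal C}=NU(w_{\mathcal C})+\sum_{\mu\notin\mathcal C}T_\mu .
$$
Fix $\delta>0$ and take $k\ge k_0$ large. By (7), for every $\mathcal C$ and every $\sigma$,
$$
-\beta\mathcal H\ge H_{\mathcal C}-O(1).\tag{9}
$$
On the event of Lemma 3, every $\sigma$ admits a $\mathcal C$ such that
$$
-\beta\mathcal H\le H_{\mathcal C}+\delta N+O(1).\tag{10}
$$
Since $X_\mu\ge T_\mu$, this $\mathcal C$ may be enlarged. We may thus require it to contain any two prescribed classes, in any position.

There are at most $K^k=e^{o(N)}$ choices of $\mathcal C$. Outside an event of probability $O(e^{-c\sqrt N})$, the empirical laws of their site vectors are all within $N^{-1/4}$ of the law of $W$. Lemma 2 holds along every sequence of such arrays, hence uniformly over them.

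Now condition on the classes in $\mathcal C$ and apply Lemma 4 with $\nu=e^{NU(w_{\mathcal C})}\mathbf 1\{w_{\mathcal C}\in B\}$. A union bound over $\mathcal C$ and Borel–Cantelli give, almost surely,
$$
\limsup_N\max_{\mathcal C}\frac1N\ln\sum_{w_{\mathcal C}\in B}e^{H_{\mathcal C}}\le\sup_B\Psi_k\qquad(B\text{ closed}),\tag{11}
$$
$$
\liminf_N\min_{\mathcal C}\frac1N\ln\sum_{w_{\mathcal C}\in B}e^{H_{\mathcal C}}\ge\sup_B\Psi_k\qquad(B\text{ open}).\tag{12}
$$

*Part (i).* Place class $\mu$ first in $\mathcal C$. Use (10) and (11) with $B=\{m_1\in\bar J\}$, and (9) and (12) with $B=\{m_1\in J^\circ\}$.

The two suprema agree. Indeed, Lemma 1(iii) provides a point with $m_1\in J^\circ$ and $S_k$ finite. By concavity of $S_k$, moving slightly towards this point lowers $\Psi_k$ by an arbitrarily small amount. Now let $\delta\to0$.

*Part (ii).* Take $J=[-1,1]$. Convergence in mean follows because $|\ln\mathcal Z|\le CKN$, while the exceptional events have probability $O(e^{-c\sqrt N})$.

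For the second expression in (1), use $x^P=\max_{\bar x}\{P\bar x^{P-1}x-(P-1)\bar x^P\}$, exchange the two maxima, and apply the duality $\sup_w\{t\cdot w+S_k(w)\}=\Lambda_k(t)$. If $w$ maximizes $\Psi_k$, its own $x_{\mu a}$ attain the maximum in (1).

*Part (iii).* Require $\mathcal C$ to contain the classes at which $m_*(\sigma)$ and $z_*(\sigma)$ are attained. Apply (10) and (11) to the closed set $\{w:(m_*,z_*)\in B\}$. By (R), the supremum of $\Psi_k$ on this set is at most that of $\Psi_{k_0}$, which is strictly below $\mathcal A$. Choose $\delta$ smaller than this gap. ∎

## B Proof of Proposition 2 and Corollary 1

Let $\chi=\min\{1,\sqrt{2\ln2/\Delta}\}$, with $\chi=1$ if $\Delta=0$.

**Lemma 5.** *For almost every $y\in(0,1)$,*
$$
-s'(y)\ge\max\big\{y/\chi,\ \sqrt{2\Delta P}\,y^{P-1}\operatorname{erf}^{-1}(y)\big\}.
$$

*Proof.* The case $\Delta=0$ is immediate, so let $\Delta>0$. As in Lemma 1(i), $p$ is convex and $p'$ is Lipschitz, with $p'(0)=0$ and $p'(\infty)=1$. For almost every $y$, we thus have $-s'(y)=\theta$, where $\theta>0$ and $p'(\theta)=y$.

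Let $\zeta$ be the minimizer at a point $\theta>0$. Up to a constant, $\Phi_\zeta(0,\cdot)$ touches $p$ from above at $\theta$. Hence $p'(\theta)=\Phi'(0,\theta)$, and $p''(\theta)\le\Phi''(0,\theta)$ whenever $p''(\theta)$ exists.

Since $\Phi''=1-\Phi'^2$ at $q=1$, (F3) gives
$$
\Phi''(0,\theta)=1-\Gamma(1)+\int_0^1\zeta(q)\frac{d\Gamma}{dq}\,dq=1-\int q\,d\zeta\le1-\int q^Pd\zeta=\frac1{\sqrt\Delta}\frac{\partial p}{\partial\sqrt\Delta}.
$$
The bound on $\mathbb E\max G$ gives $\partial p/\partial\sqrt\Delta\le\sqrt{2\ln2}$. Thus $p''\le\chi$ almost everywhere, and $y\le\chi\theta$.

Next, let $q_0$ be the smallest point of the support of $\zeta$. Then $Y_{q_0}$ is Gaussian with mean $\theta$ and variance $\Delta Pq_0^{P-1}$. By (F3), $y=\mathbb E\Phi'(q_0,Y_{q_0})$ and $q_0=\Gamma(q_0)\ge y^2$. The function $\Phi'(q_0,\cdot)$ is odd and takes values in $[0,1]$ on the positive axis. Therefore
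$$
y\le\mathbb E\operatorname{sign}Y_{q_0}\le\operatorname{erf}\Big(\frac{\theta}{\sqrt{2\Delta P}\,y^{P-1}}\Big),
$$
which is the second bound. ∎

*Proof of Proposition 2.* We claim that, wherever $S_k$ is finite,
$$
\Big|U(w)-v\sum_\mu m_\mu^P-u\sum_{\mu,a}z_{\mu a}^P\Big|\le\varepsilon\lambda|w|^P .\tag{13}
$$
If $r=1$, the $z$-components of $W$ vanish. Finiteness of $S_k$ then forces $z=0$, and (13) is clear.

If $r<1$, expand $(rm_\mu+z_{\mu a})^P$. The term of degree $j$ in $z$, summed over $a$, is bounded by $\binom Pj|w_\mu|^P$ times a coefficient. This coefficient is $ur^{P-1}\sqrt M$ for $j=1$, and $ur$ for $2\le j\le P-1$. Using $r^P=v/(uM)$ and $P\ge4$,
$$
ur\le\lambda M^{-1/P},\qquad ur^{P-1}\sqrt M\le\lambda M^{1/P-1/2}\le\lambda M^{-1/P}.
$$
Summing over $j$ and $\mu$ proves (13).

By (13) and Lemma 1(ii),
$$
\Psi_k(w)\le(1+\varepsilon)\lambda|w|^P+s(|w|).\tag{14}
$$
This gives the upper bound in (2). The two points of Lemma 1(iii) have $U=vy^P$ and $U\ge uy^P$, respectively, which gives the lower bound.

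By Proposition 1(iii), it suffices to prove (a)–(c) for a maximizer $w$. Put $y=|w|$. In case (a), (14) forces $y=0$. If $\lambda>\lambda_c$, then $\mathcal A\ge F(\lambda)>s(0)=\Psi_k(0)$, so $y>0$.

Suppose that $y>0$. From $\lambda y^P+s(y)\le\mathcal A\le U(w)+s(y)$ we get $U(w)\ge\lambda y^P$. By (13),
$$
(1-\varepsilon)\lambda y^{P-2}\le\max\{v\,m_*^{P-2},\ u\,z_*^{P-2}\}.
$$
If $u<(1-\varepsilon)v$, this forces $m_*^{P-2}\ge(1-\varepsilon)y^{P-2}$. Then $m_*^2\ge(1-\varepsilon)y^2$, so the squares of all the other coordinates of $w$ sum to at most $\varepsilon$. If $v<(1-\varepsilon)u$, the same holds with $z_*$ in place of $m_*$.

It remains to bound $a:=(1+\varepsilon)y^{P-2}$ from below. By (14) and (2),
$$
\lambda ay^2+s(y)\ge\mathcal A\ge\max\{s(0),\lambda\}.
$$
Lemma 5 gives $s(0)-s(y)\ge y^2/(2\chi)$, so $1/\lambda\le2\chi a$. Moreover $s(0)\le\ln2+\sqrt{2\Delta\ln2}$, so $\chi s(0)\le3\ln2$. Therefore
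$$
a\ge1-s(0)/\lambda\ge1-6a\ln2,
$$
which gives $a>3/16$. For $\varepsilon\le1/2$ we obtain $(1-\varepsilon)y^{P-2}\ge a/3>1/16$. The dominant coordinate thus exceeds $16^{-1/(P-2)}\ge1/4$ in absolute value. ∎

*Proof of Corollary 1.* (i) By the previous proof, all blocks of a maximizer except one satisfy $|w_\mu|^2\le\varepsilon$. They therefore satisfy (4), and we may take $k=1$.

By Lemma 1(i) and convex duality, $S_1(w)+|w|^2/2$ is concave. On the domain of $S_1$ we have $|x_{1a}|\le1$, because $\mathcal P(\theta\eta^{1a})\le p(0)+|\theta|$. So the Hessian of $U$ in $z$ is at most $P(P-1)u\le1$ there.

Hence, at fixed $m_1$, the function $\Psi_1$ is concave in $z$ and invariant under permutations of the examples. Averaging over permutations gives a maximizer with all $x_{1a}$ equal. Then (1) reduces to (3).

(ii) For $\gamma=0$ we have $\mathcal P(h)=\mathbb E\ln2\cosh h$. Since $\mathbb E|\sum_a\eta^{1a}|\le M\sqrt{\mathcal R}$, the right-hand side of (3) is at most
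$$
\ln2+uM\max_{x\ge0}\{Px^{P-1}\sqrt{\mathcal R}-(P-1)x^P\}=\ln2+uM\mathcal R^{P/2}.
$$
On the other hand, $\mathcal A\ge F(\lambda)\ge u$. ∎

## C Proof of Proposition 3 and Corollary 2

By (5) and Lemma 5, for $0\le y<y'\le1$,
$$
e(y)-e(y')\ge\int_y^{y'}\max\Big\{\frac t{\sqrt{2\ln2}},\ \sqrt{2P}\,t^{P-1}\operatorname{erf}^{-1}(t)\Big\}dt .\tag{15}
$$
In particular, the denominators in Definition 4 are positive.

*Proof of Proposition 3(i).* The function $-\beta\mathcal H/v$ does not depend on $\beta$. Proposition 1(i) and the argument for (5) show that $\mathcal A(m)/v$ converges uniformly, as $\beta\to\infty$, to a ground-state profile $\mathcal E(m)$. Thus $\mathcal B$ is well defined.

Let $f(y)=y^P+\sqrt{2\hat\gamma}\,e(y)$. By the definition of $\gamma_c$, $f$ is non-increasing on $[0,1]$ if and only if $\hat\gamma\ge\gamma_c$. For $0\le m\le y\le1$, put
$$
d(y,m)=y^P-m^P-(y^2-m^2)^{P/2},\qquad\bar f(m)=\max_{m\le y\le1}\{f(y)-d(y,m)\}.
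$$
We have $d\ge0$ and $d(m,m)=0$. Moreover $d(y,m)>0$ when $y>m>0$.

Since $u\le v$, (13) gives $U(w)\le v\,[y^P-d(y,m)+\varepsilon]$ whenever $m_1=m$ and $|w|=y$. With Lemma 1(ii), Lemma 1(iii) and (5), this yields
$$
f(m)\le\mathcal E(m)\le\bar f(m)+\varepsilon .
$$

If $\hat\gamma\ge\gamma_c$, then $\bar f=f$ is non-increasing, and so $\mathcal B\le\varepsilon$.

If $\hat\gamma<\gamma_c$, continuity of $f$ gives an $m>0$ such that the maximum of $f$ on $[m,1]$, attained at some $m'$, exceeds $f(m)$. Then $f(y)-d(y,m)<f(m')$ for every $y\in[m,1]$, so $\bar f(m)<f(m')$.

Consequently $\sup_{m\le m'}[f(m')-\bar f(m)]$ is positive for $\hat\gamma\in[0,\gamma_c)$. It is continuous in $\hat\gamma$, and we take for $b_\delta$ its minimum on $[0,\gamma_c-\delta]$. ∎

*Proof of Proposition 3(ii).* Clearly $\gamma_*\le\gamma_c$. Taking $y=1$ and using $e(1)\ge0$ and $e(0)\le\sqrt{2\ln2}$ gives $\gamma_*\ge1/(4\ln2)$. By (15), $e(0)-e(y)\ge y^2/(2\sqrt{2\ln2})$, which gives $\gamma_*\le4\ln2$.

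For any $a\in(0,1)$, use the first bound in (15) for $t\le a$ and the second for $t\ge a$. This gives
$$
\sqrt{2\gamma_c}\le\max\Big\{P\sqrt{2\ln2}\;a^{P-2},\ \frac{\sqrt{P/2}}{\operatorname{erf}^{-1}(a)}\Big\}.
$$
For $a=0.6$, both terms are below $\sqrt{2P}$, because $\sqrt{P\ln2}\;0.6^{P-2}<1$ and $\operatorname{erf}(1/2)<0.6$. Hence $\gamma_c<P$.

For $a=1-(\ln P)/P$, the first term stays bounded and $\operatorname{erf}^{-1}(a)\sim\sqrt{\ln P}$. Hence $\gamma_c\le(1+o(1))P/(4\ln P)$.

For the converse, there are $e^{N\mathsf h(y)+o(N)}$ configurations of magnetization $y$, where $\mathsf h(y)$ is the entropy of a coin with bias $(1+y)/2$. For each of them, $G(\sigma)-G(1,\dots,1)$ has variance $2N\Delta(1-y^P)+O(1)$. The standard bound on Gaussian maxima gives
$$e(y)\le2\sqrt{(1-y^P)\,\mathsf h(y)}.$$
Taking $y'=1$ in Definition 4, we get $2\gamma_c\ge(1-y^P)/(4\mathsf h(y))$. For $y=1-1/(P\ln P)$, the right-hand side is asymptotic to $P/(2\ln P)$. ∎

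*Proof of Corollary 2.* (i) Here $Mr^P\to\infty$, $\varepsilon\to0$ and $\hat\gamma\to\gamma(1+1/\kappa)$. Apply Proposition 3(i).

(ii) We first show that $\lambda_c/\sqrt\Delta\to(2\gamma_*)^{-1/2}$ as $\Delta\to\infty$. By Lemma 5,
$$\frac{s(0)-s(y)}{\sqrt\Delta\,y^P}\ge\frac{y^{2-P}}{2\sqrt{2\ln2}}.$$
So the infimum defining $\lambda_c$ may be restricted to $y$ bounded away from zero, and there (5) gives uniform convergence.

Hence, as $\beta\to\infty$, $v/\lambda_c\to\sqrt{\gamma_*/\hat\gamma}$. For $\gamma=0$ this limit is infinite, because $\lambda_c$ is then a constant. In both cases of the statement $M\ge r^{-2}$, so $\varepsilon$ can be made arbitrarily small by the choice of $r_0$.

If $M\ge(1+\delta)M_*$, then $u\le v/(1+\delta)$ and $\hat\gamma<\gamma_*$. Proposition 2(b) applies for large $\beta$.

If $M\le(1-\delta)r^{-P}$, then $v\le(1-\delta)u$. Proposition 2(c) gives $m_*\le\sqrt\varepsilon\le\delta$.

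If $M\le(1-\delta)\frac{\gamma}{\gamma_*-\gamma}r^{-2P}$, then $\hat\gamma\ge\gamma_*+\delta^2/2$ for small $r$. So $v\le(1-\delta')\lambda_c$ for large $\beta$, where $\delta'>0$ depends only on $\delta$ and $P$. Either Proposition 2(a) applies, or
$$v\le(1-\delta')(1+\varepsilon)\lambda<(1-\varepsilon)\lambda.$$
In the latter case $\lambda=u$ and Proposition 2(c) applies. Either way, $m_*\le\delta$. ∎

## References

[1] J. J. Hopfield, Proc. Natl. Acad. Sci. USA 79 (1982) 2554.

[2] D. J. Amit, H. Gutfreund, H. Sompolinsky, Phys. Rev. Lett. 55 (1985) 1530.

[3] E. Gardner, *Multiconnected neural network models*, J. Phys. A 20 (1987) 3453.

[4] P. Baldi, S. Venkatesh, Phys. Rev. Lett. 58 (1987) 913.

[5] C. M. Newman, *Memory capacity in neural network models: rigorous lower bounds*, Neural Networks 1 (1988) 223.

[6] D. Krotov, J. J. Hopfield, *Dense associative memory for pattern recognition*, NeurIPS 29 (2016).

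[7] J. F. Fontanari, *Generalization in a Hopfield network*, J. Phys. France 51 (1990) 2421.

[8] E. Agliari, F. Alemanno, A. Barra, G. De Marzo, *The emergence of a concept in shallow neural networks*, arXiv:2109.00454.

[9] E. Agliari, L. Albanese, F. Alemanno, A. Alessandrelli, A. Barra, F. Giannotti, D. Lotito, D. Pedreschi, *Dense Hebbian neural networks: a replica symmetric picture of unsupervised learning*, arXiv:2211.14067.

[10] L. Albanese, A. Alessandrelli, A. Annibale, A. Barra, *Unsupervised and supervised learning by dense associative memory under replica symmetry breaking*, arXiv:2312.09638.

[11] A. Cowsik, A. Sriram, *Hierarchical prototype emergence in modern Hopfield models*, arXiv:2609.12079.

[12] F. Alemanno, *Attention over noisy examples: generalization and memorization in the exponential Hopfield network*, arXiv:2610.22191.

[13] A. Ali, J. Boursier, H.-B. Chen, F.-H. Ho, V. Issa, J.-C. Mourrat, *Free energy of the Hopfield model*, arXiv:2611.03306.

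[14] F. Camilli, P. Contucci, E. Mingione, *The solution of the Hopfield model with Gaussian patterns*, arXiv:2610.32618.

[15] A. Barra, F. Durante, *Existence of the thermodynamic limit for the Hopfield model*, arXiv:2610.41938.

[16] A. Bovier, B. Niederhauser, *The spin-glass phase-transition in the Hopfield model with p-spin interactions*, arXiv:cond-mat/0108235.

[17] P. Lopatto, *Parisi measure of the Sherrington–Kirkpatrick model with external field*, arXiv:2610.00127.

[18] S. Chatterjee, *A simple invariance theorem*, arXiv:math/0508213; P. Carmona, Y. Hu, Ann. Inst. H. Poincaré Probab. Statist. 42 (2006) 215.

[19] W.-K. Chen, *On the mixed even-spin Sherrington–Kirkpatrick model with ferromagnetic interaction*, arXiv:1105.2604; *Phase transition in the spiked random tensor with Rademacher prior*, arXiv:1712.01777.

[20] M. Talagrand, *Mean Field Models for Spin Glasses*, Vol. II, Springer (2011).

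[21] A. Auffinger, W.-K. Chen, *On properties of Parisi measures*, Probab. Theory Relat. Fields 161 (2015) 817; *The Parisi formula has a unique minimizer*, arXiv:1402.5132; A. Jagannath, I. Tobasco, *A dynamic programming approach to the Parisi functional*, Proc. Amer. Math. Soc. 144 (2016) 3135.

[22] W.-K. Chen, *Variational representations for the Parisi functional and the two-dimensional Guerra–Talagrand bound*, Ann. Probab. 45 (2017) 3929; D. Panchenko, *On differentiability of the Parisi formula*, Electron. Commun. Probab. 13 (2008) 241.

[23] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer (1998).

[24] D. A. Freedman, *On tail probabilities for martingales*, Ann. Probab. 3 (1975) 100.
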